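\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\calclayout

\begin{document}

\title[Oscillation and convergence of the curvature flow]{Oscillation and convergence of the Bakry-\'Emery curvature flow in finite weighted graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cushing, Kamtue, Liu, M\"unch, Peyerimhoff and Snodgrass introduced a Bakry-\'Emery curvature flow for Markov chains on finite graphs, proved that its limits are curvature sharp, and conjectured that it always converges. We disprove this conjecture. On an explicit connected undirected graph, the flow starting at the simple random walk approaches a non-constant periodic orbit of non-degenerate reversible chains. On a mixed graph with twelve vertices, it fails to converge for almost every initial chain without laziness.

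In the positive direction, we prove convergence on all triangle-free graphs. We also confirm, for $n\le 4$, a second conjecture of the same authors: on the complete graph $K_n$, every non-degenerate chain without laziness flows to the simple random walk.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the long-time behaviour of the curvature flow introduced in \cite{CKLMPS-I}. The flow deforms the transition probabilities of a random walk on a fixed graph, with the purpose of making every vertex curvature sharp in the limit. We ask whether this limit exists.

\medskip

Let us fix the setting, following \cite{CKLMPS-I}. A \emph{mixed graph} $G=(V,E)$ is a finite simple graph whose edges are either one-sided or two-sided. It is \emph{unmixed} if all edges are two-sided. We write $S_1(x)$ for the set of vertices which can be reached from $x$ along one edge. A \emph{Markovian weighting scheme} is a stochastic matrix $P=(p_{xy})_{x,y\in V}$ with $p_{xy}=0$ for $y\notin S_1(x)\cup\{x\}$. It is \emph{non-degenerate} if $p_{xy}>0$ whenever $y\in S_1(x)$, and it is \emph{without laziness} if its diagonal vanishes. We put $D_x=1-p_{xx}$. The \emph{simple random walk} is given by $p_{xy}=1/|S_1(x)|$ for $y\in S_1(x)$. All weighting schemes in this paper are Markovian.

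\subsection{Curvature sharpness and the curvature flow}

Let $\Delta f(x)=\sum_y p_{xy}(f(y)-f(x))$ and
\[
2\Gamma(f,g)=\Delta(fg)-f\Delta g-g\Delta f,\qquad 2\Gamma_2(f)=\Delta\Gamma(f,f)-2\Gamma(f,\Delta f).
\]
The Bakry-\'Emery curvature of a vertex $x$ for the dimension $N\in(0,\infty]$ is the infimum of
\[
K_N^f(x)=\frac{\Gamma_2(f)(x)-\frac1N(\Delta f(x))^2}{\Gamma(f,f)(x)}
\]
over all $f$ with $\Gamma(f,f)(x)\ne0$. The vertex is \emph{curvature sharp} if, for some $N$, the distance function $f=d_G(x,\cdot)$ attains this infimum. A weighting scheme is curvature sharp if all vertices are.

We only need the explicit form of the flow, which is derived in \cite[Subsection 6.1]{CKLMPS-I}.

\begin{defin}[Curvature flow]
The curvature flow leaves the diagonal of $P$ and all rows with $D_x=0$ unchanged. For $D_x>0$ and $y\in S_1(x)$ it is given by
\begin{equation}\label{eq:flow}
p_{xy}'=p_{xy}\Big(\Lambda_x-4p_{yx}-p_{yy}-2\sum_{z\in S_1(x)\setminus\{y\}}p_{yz}\Big)+\sum_{z\in S_1(x)\setminus\{y\}}p_{xz}p_{zy},
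\end{equation}
where
\begin{equation}\label{eq:Lambda}
\Lambda_x=\frac1{D_x}\sum_{y\in S_1(x)}p_{xy}\Big(4p_{yx}+\sum_{z\in S_1(x)}p_{yz}\Big)=2K_\infty^{d_G(x,\cdot)}(x)+p_{xx}.
\end{equation}
\end{defin}

Note that the right hand sides of \eqref{eq:flow} add up to zero in every row whose entries add up to one. The following theorem summarises the main results on the flow in \cite[Subsection 1.3]{CKLMPS-I}.

\begin{thm}[Cushing, Kamtue, Liu, M\"unch, Peyerimhoff, Snodgrass]\label{thm:known}
For every initial weighting scheme $P_0$, the curvature flow $P(t)$ exists for all $t\ge0$ and is Markovian. If $P_0$ is non-degenerate, so is every $P(t)$. The equilibria of the flow are the curvature sharp weighting schemes. If $\lim_{t\to\infty}P(t)$ exists, it is curvature sharp.
\end{thm}

The same subsection contains two conjectures, both based on numerical experiments. The \emph{convergence conjecture} asserts that the limit exists for every $(G,P_0)$. The \emph{complete graph conjecture} asserts that, for $G=K_n$ and non-degenerate $P_0$ without laziness, the limit exists and is the simple random walk.

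\subsection{Structure of the paper and results}

The paper has three parts. Section \ref{sec:periodic} contains a counterexample to the convergence conjecture, Section \ref{sec:conv} contains two convergence theorems, and Section \ref{sec:ae} shows that divergence can be typical. None of the proofs relies on computer calculations.

Our main result is that the convergence conjecture fails already for the simple random walk on an unmixed graph.

\begin{thm}[A limit cycle of the curvature flow]\label{thm:periodic}
There is a connected unmixed graph with $1104$ vertices on which the curvature flow starting at the simple random walk does not converge. Its accumulation points form a non-constant periodic orbit of the flow. All weighting schemes on this orbit are non-degenerate, reversible and without laziness.
\end{thm}

The initial condition in Theorem \ref{thm:periodic} is very symmetric, and one might hope to save the conjecture by discarding a null set of initial conditions. For mixed graphs, the setting in which the conjecture was posed, this is not possible either.

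\begin{thm}[Divergence almost everywhere]\label{thm:ae}
There is a weakly connected mixed graph with $12$ vertices on which the curvature flow fails to converge for Lebesgue almost every initial weighting scheme without laziness.
\end{thm}

Both graphs contain triangles, and our next result shows that they must. A \emph{transitive triangle} consists of vertices $x,y,z$ with $y,z\in S_1(x)$ and $z\in S_1(y)$. In an unmixed graph, this is just a triangle.

\begin{thm}[Convergence without triangles]\label{thm:trfree}
If a mixed graph has no transitive triangle, then the curvature flow converges to a curvature sharp weighting scheme for every initial weighting scheme, including degenerate and lazy ones.
\end{thm}

Finally, we settle the first two non-trivial cases of the complete graph conjecture. The case $n=3$ is used in the proof of Theorem \ref{thm:ae}.

\begin{thm}[Curvature flow of $K_3$ and $K_4$]\label{thm:complete}
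Let $n\in\{3,4\}$. For every non-degenerate initial weighting scheme without laziness on $K_n$, the curvature flow converges to the simple random walk.
\end{thm}

Since curvature sharp weighting schemes are equilibria, we obtain the following consequence.

\begin{cor}[Unique curvature sharpness for $K_3$ and $K_4$]
For $n\in\{3,4\}$, a non-degenerate curvature sharp weighting scheme without laziness on $K_n$ must be the simple random walk.
\end{cor}

For $n=3$, this corollary was obtained in \cite[Subsection 4.1]{CKLMPS-I} by a Maple computation, and the case $n=4$ was left open there.

We do not decide the complete graph conjecture for $n\ge5$. We also do not know whether an unmixed graph can have a set of divergent initial conditions of positive measure.

\subsection{Related flows and methods}

To our knowledge, both conjectures have been open until now. The closest earlier work, and the sources of our methods, are the following.
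\begin{itemize}
\item The companion paper \cite{CKLMPS-II} restates the convergence conjecture. It investigates flow limits and the stability of equilibria in many examples, among them paths, cycles and complete graphs.
\item Hua, Lin and Wang \cite{HLW} study a different Bakry-\'Emery Ricci flow, which evolves the vertex measure, and prove convergence or blow-up for cycles and a tree.
\item Lin and Liu \cite{LL} use a gradient structure to prove convergence of a prescribed curvature flow for Lin-Lu-Yau curvature on graphs of girth at least $6$.
\item Our guiding observation is that \eqref{eq:flow} is a replicator equation with mutation, in the sense of evolutionary game theory \cite{HS}. From that theory we borrow the use of logarithmic growth rates at the boundary. The oscillations in our examples resemble the cyclic competition of May and Leonard \cite{ML}.
\item Convergence of replicator equations with a potential is classical, see Losert and Akin \cite{LA} and, for an approach via analyticity, Bena\"im \cite{Ben}. The new point in Theorem \ref{thm:trfree} is only that the curvature flow has such a potential.
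\end{itemize}

\section{A periodic orbit of the curvature flow}\label{sec:periodic}

In this section we prove Theorem \ref{thm:periodic} by reducing the flow to a planar system. Here and later, we use the following obvious fact: if $f:[0,\infty)\to(0,1]$ is continuously differentiable, then
\begin{equation}\label{eq:growth}
\liminf_{t\to\infty}\frac{f'(t)}{f(t)}\le0.
\end{equation}

\subsection{The graph and its symmetric weighting schemes}

Let $W$ be the vertex set of the complete bipartite graph $K_{32,32}$. Take $16$ disjoint copies of this graph, with vertices $(i,w)$ for $1\le i\le16$ and $w\in W$. Add vertices $h_1,\dots,h_{16}$ and $\ell_w$, $w\in W$, and join each $(i,w)$ to $h_i$ and to $\ell_w$. The resulting unmixed graph $G$ is connected and has $1024+16+64=1104$ vertices.

Let $\Sigma=\{(a,s,c)\in[0,1]^3:a+s+c=1\}$. For $(a,s,c)\in\Sigma$ we define a weighting scheme $P[a,s,c]$ without laziness. If $x=(i,w)$ and $y$ is one of the $32$ neighbours of $x$ in its own copy, we set
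\[
p_{xy}=\frac a{32},\qquad p_{xh_i}=s,\qquad p_{x\ell_w}=c,\qquad p_{h_ix}=\frac1{64},\qquad p_{\ell_wx}=\frac1{16}.
\]
The simple random walk is $P[\frac{32}{34},\frac1{34},\frac1{34}]$. If $a,s,c>0$, then $P[a,s,c]$ is non-degenerate, and it is reversible with respect to the measure $\pi(i,w)=1$, $\pi(h_i)=64s$, $\pi(\ell_w)=16c$.

\begin{lemma}\label{lem:planar}
The curvature flow preserves the family $P[a,s,c]$, and acts on it by
\begin{equation}\label{eq:planar}
a'=a\Big(\Lambda-\frac a8-2s\Big)+\frac s2,\qquad s'=s\Big(\Lambda+a-\frac{17}{16}\Big),\qquad c'=c\Big(\Lambda-\frac14\Big),
\end{equation}
where $\Lambda=\frac18a^2+as+\frac9{16}s+\frac14c$.
\end{lemma}

\begin{proof}
In the row of $h_i$ or of $\ell_w$, the right hand sides of \eqref{eq:flow} are all equal, by symmetry. Since they add up to zero, they vanish.

Let $x=(i,w)$ and let $y$ be a neighbour in the same copy. The only common neighbour of $x$ and $y$ is $h_i$. The vertices $x$ and $h_i$ have $32$ common neighbours, while $x$ and $\ell_w$ have none. Therefore \eqref{eq:Lambda} gives
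\[
\Lambda_x=a\Big(\frac{4a}{32}+s\Big)+s\Big(\frac4{64}+\frac{32}{64}\Big)+c\cdot\frac4{16}=\Lambda,
\]
and \eqref{eq:flow} gives
\begin{align*}
p_{xy}'&=\frac a{32}\Big(\Lambda-\frac{4a}{32}-2s\Big)+\frac s{64},\\
p_{xh_i}'&=s\Big(\Lambda-\frac4{64}-2\cdot\frac{32}{64}\Big)+as,\\
p_{x\ell_w}'&=c\Big(\Lambda-\frac4{16}\Big).
\end{align*}
So the vector field is tangent to the affine plane spanned by our family, and equals \eqref{eq:planar} there. The lemma follows from uniqueness of solutions and Theorem \ref{thm:known}.
\end{proof}

By Theorem \ref{thm:known}, the interior of $\Sigma$ is also forward invariant.

\begin{lemma}\label{lem:equilibria}
The equilibria of \eqref{eq:planar} in $\Sigma$ are
\[
E_1=(0,0,1),\quad E_2=(1,0,0),\quad E_3=\Big(\frac12,\frac12,0\Big),\quad E_*=\Big(\frac{13}{16},\frac{247}{2304},\frac{185}{2304}\Big).
\]
Both eigenvalues of the linearisation at $E_*$ have positive real part.
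\end{lemma}

\begin{proof}
If $a=0$, the first equation forces $s=0$, which gives $E_1$. If $a>0$ and $s=0$, then $\Lambda=a/8<1/4$, so $c=0$, which gives $E_2$.

Now let $a,s>0$, so that $\Lambda=\frac{17}{16}-a$. If $c=0$, then $s=1-a$ and the first equation becomes $14a^2-23a+8=0$. Its roots are $\frac12$ and $\frac87$, which gives $E_3$. If $c>0$, then $\Lambda=\frac14$ and $a=\frac{13}{16}$. The first equation becomes $\frac98s=\frac{13}{16}\cdot\frac{19}{128}$, which gives $E_*$. Substitution confirms that all four points are equilibria.

In the interior of $\Sigma$ we use the coordinates $\xi=\log(a/c)$ and $\eta=\log(s/c)$. Then
\[
\xi'=\frac14-\frac a8-2s+\frac s{2a},\qquad \eta'=a-\frac{13}{16}.
\]
The Jacobian of this vector field is
\[
\frac{\partial(\xi',\eta')}{\partial(a,s)}\,\frac{\partial(a,s)}{\partial(\xi,\eta)}
=\begin{pmatrix}-\frac18-\frac s{2a^2}&\frac1{2a}-2\\[2pt] 1&0\end{pmatrix}
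\begin{pmatrix}a(1-a)&-as\\ -as&s(1-s)\end{pmatrix}.
\]
At $E_*$, its determinant is $(2-\frac1{2a})asc>0$, and its trace is
\[
s\Big(a-\frac1{2a}\Big)-\frac{a(1-a)}8=\frac{247}{2304}\cdot\frac{41}{208}-\frac{39}{2048}=\frac{779-702}{36864}>0. \qedhere
\]
\end{proof}

\subsection{Existence of the limit cycle}

The next proposition already disproves the convergence conjecture.

\begin{prop}\label{prop:noconv}
No solution of \eqref{eq:planar} starting at an interior point of $\Sigma$ other than $E_*$ converges, and no such solution accumulates at $E_*$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:equilibria}, $E_*$ is a source. It therefore has arbitrarily small neighbourhoods which no solution enters from outside. This proves the second statement. A limit would have to be an equilibrium, hence one of $E_1,E_2,E_3$. The values of $\Lambda$ at these points are $\frac14,\frac18,\frac9{16}$. In the three cases we would have, respectively,
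\[
\frac{a'}a\ge\Lambda-\frac a8-2s\to\frac14,\qquad \frac{s'}s\to\frac1{16},\qquad\frac{c'}c\to\frac5{16}.
\]
Each of these contradicts \eqref{eq:growth}.
\end{proof}

We use the Poincar\'e-Bendixson Theorem in the following form (see \cite[Theorem 7.16]{Tes}). Let $\omega$ be the set of accumulation points of a bounded forward orbit of a $C^1$ vector field in the plane, and suppose that $\omega$ contains only finitely many equilibria. Then either $\omega$ is a non-constant periodic orbit, or the forward orbit of every point of $\omega$ converges to an equilibrium.

\begin{proof}[Proof of Theorem \ref{thm:periodic}]
Consider the solution of \eqref{eq:planar} starting at $(\frac{32}{34},\frac1{34},\frac1{34})\ne E_*$, and let $\omega\subset\Sigma$ be its set of accumulation points. By Proposition \ref{prop:noconv}, the solution does not converge and $E_*\notin\omega$.

Let $B=\{(a,s,c)\in\Sigma:sc=0\}$. We claim that $\omega\not\subset B$. The function $\theta=s-c$ is injective on $B$. Each of the two segments forming $B$ is forward invariant, so on $B$ the derivative $\theta'$ vanishes only at $E_1,E_2,E_3$. Suppose that $\omega\subset B$. Since $\omega$ is not a single point, we have $\liminf\theta(t)<\limsup\theta(t)$. Choose $\theta_0$ strictly between these numbers and different from $\theta(E_1),\theta(E_2),\theta(E_3)$. There are sequences $t_k,\tilde t_k\to\infty$ with
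\[
\theta(t_k)=\theta(\tilde t_k)=\theta_0,\qquad \theta'(t_k)\ge0\ge\theta'(\tilde t_k).
\]
Along both sequences, the solution tends to the unique point of $B$ with $\theta=\theta_0$. Hence $\theta'=0$ at this point, contrary to the choice of $\theta_0$. This proves the claim.

A boundary point of $\Sigma$ outside $B$ has $a=0$ and $s,c>0$. Since $a'=s/2>0$ there, it moves into the interior at once. As $\omega$ is invariant, it follows that $\omega$ contains an interior point. This point is not $E_*$, so its forward orbit does not converge, by Proposition \ref{prop:noconv}. By the Poincar\'e-Bendixson Theorem, $\omega$ is a non-constant periodic orbit. It lies in the interior of $\Sigma$, because the interior is forward invariant. The theorem now follows from Lemma \ref{lem:planar}.
\end{proof}

\section{Convergence of the curvature flow}\label{sec:conv}

This section is devoted to Theorems \ref{thm:trfree} and \ref{thm:complete}. Each of them rests on a quantity which is monotone along the flow.

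\subsection{Graphs without transitive triangles}

We use \L ojasiewicz's theorem \cite{Loj}: on a compact real analytic Riemannian manifold, every trajectory of the gradient flow of a real analytic function converges.

\begin{proof}[Proof of Theorem \ref{thm:trfree}]
We regard the diagonal entries of $P$ as constants and set
\[
\mathcal V(P)=\sum_{x\ne y}p_{xy}(2p_{yx}+p_{yy}),\qquad \mathcal V_{xy}=\frac{\partial\mathcal V}{\partial p_{xy}}=4p_{yx}+p_{yy}.
\]
Without transitive triangles, both sums in \eqref{eq:flow} vanish, and the flow becomes
\[
p_{xy}'=p_{xy}(\Lambda_x-\mathcal V_{xy}),\qquad\Lambda_x=\frac1{D_x}\sum_{y\in S_1(x)}p_{xy}\mathcal V_{xy}.
\]
In particular, each $p_{xy}(t)$ is either always positive or identically zero. In both cases $v_{xy}=\sqrt{p_{xy}}$ satisfies $v_{xy}'=\frac12v_{xy}(\Lambda_x-\mathcal V_{xy})$.

The vector $v=(v_{xy})$ lies in the product of spheres
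\[
M=\prod_{x:\,D_x>0}\Big\{(v_{xy})_{y\in S_1(x)}:\ \sum_yv_{xy}^2=D_x\Big\}.
\]
Let $U$ be the polynomial on $M$ obtained by substituting $p_{xy}=v_{xy}^2$ into $\mathcal V$. Its Euclidean gradient has the components $2v_{xy}\mathcal V_{xy}$, and the projection of this vector to the tangent space of $M$ has the components $2v_{xy}(\mathcal V_{xy}-\Lambda_x)$. Thus $v'=-\frac14\operatorname{grad}_MU$. By \L ojasiewicz's theorem, $v(t)$ and hence $P(t)$ converges. The limit is curvature sharp by Theorem \ref{thm:known}.
\end{proof}

\begin{rmk}
Without laziness, \eqref{eq:Lambda} shows that $\mathcal V(P)=\sum_xK_\infty^{d_G(x,\cdot)}(x)$. On these graphs, the curvature flow is therefore a gradient descent for the sum of the upper curvature bounds.
\end{rmk}

\subsection{Complete graphs}

For weighting schemes without laziness on $K_n$, we put $r_x=\sum_yp_{xy}p_{yx}$. Then $\Lambda_x=1+3r_x$, and in the non-degenerate case \eqref{eq:flow} reads
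\begin{equation}\label{eq:Kn}
\frac{p_{xy}'}{p_{xy}}=3r_x-1-2p_{yx}+\sum_{z\ne x,y}\frac{p_{xz}p_{zy}}{p_{xy}}.
\end{equation}
Our monotone quantity is the sum of the geometric means of the columns:
\[
\Phi(P)=\sum_yg_y,\qquad g_y=\Big(\prod_{x\ne y}p_{xy}\Big)^{1/(n-1)}.
\]
In what follows, sums over pairs run over ordered pairs. Whenever $\Phi(P)>0$, we define
\[
b_y=\frac{g_y}\Phi,\qquad q_{xy}=b_xp_{xy},\qquad\sigma=\sum_{x\ne y}\sqrt{q_{xy}q_{yx}}.
\]
Since $\sum_{x\ne y}q_{xy}=1$, we have $\sigma\le1$, with equality if and only if $q$ is symmetric. Finally, we set
\[
\mathcal R(P)=(1-\sigma)^2+\sum_{x\ne y}\Big((1-b_x)\sqrt{p_{xy}p_{yx}}-\sigma\sqrt{b_xb_y}\Big)^2.
\]
All these functions are continuous on $\{\Phi>0\}$, also at degenerate weighting schemes.

\begin{prop}[Monotonicity of $\Phi$]\label{prop:mono}
Let $n\in\{3,4\}$. Along every non-degenerate solution without laziness on $K_n$, we have
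\[
(n-1)(\log\Phi)'\ge3\mathcal R.
\]
\end{prop}

\begin{proof}
By \eqref{eq:Kn},
\begin{equation}\label{eq:Phi}
(n-1)(\log\Phi)'=\sum_{x\ne y}b_y\frac{p_{xy}'}{p_{xy}}=3\sum_x(1-b_x)r_x-(n+1)+T,
\end{equation}
where
\[
T=\sum_{y\ne z}b_yp_{zy}\sum_{x\ne y,z}\frac{p_{xz}}{p_{xy}}.
\]
The inner sum has $m=n-2$ terms, and their product is
\[
\Big(\frac{b_z}{b_y}\Big)^{n-1}\frac{p_{zy}}{p_{yz}}=\Big(\frac{b_z}{b_y}\Big)^{m}\frac{q_{zy}}{q_{yz}}.
\]
We apply the inequality of arithmetic and geometric means, followed by
\begin{equation}\label{eq:m}
m\tau^{1/m}\ge m-2+2\sqrt\tau\qquad\text{for $\tau>0$ and $m\in\{1,2\}$}.
\end{equation}
This yields
\[
T\ge m\sum_{y\ne z}q_{zy}\Big(\frac{q_{zy}}{q_{yz}}\Big)^{1/m}\ge n-4+2\sum_{y\ne z}\frac{q_{zy}^2}{\sqrt{q_{zy}q_{yz}}}.
\]
By symmetrisation and the Cauchy-Schwarz inequality,
\[
2\sum_{y\ne z}\frac{q_{zy}^2}{\sqrt{q_{zy}q_{yz}}}=\sum_{y\ne z}\frac{(q_{zy}+q_{yz})^2}{\sqrt{q_{zy}q_{yz}}}-2\sigma\ge\frac4\sigma-2\sigma.
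\]
Moreover, $\sum_{x\ne y}b_xb_y/(1-b_x)=1$, and expanding the squares shows that
\[
\sum_x(1-b_x)r_x-\sigma^2=\sum_{x\ne y}\frac{\big((1-b_x)\sqrt{p_{xy}p_{yx}}-\sigma\sqrt{b_xb_y}\big)^2}{1-b_x}\ge\mathcal R-(1-\sigma)^2.
\]
We insert these estimates into \eqref{eq:Phi}. The proposition then follows from
\[
3\sigma^2-2\sigma-5+\frac4\sigma=\frac{(1-\sigma)^2(3\sigma+4)}\sigma\ge3(1-\sigma)^2. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:complete}]
By Proposition \ref{prop:mono}, the solution stays in the compact set $\{\Phi\ge\Phi(P_0)\}$. Since $\Phi\le n$, the function $\mathcal R(P(t))$ is integrable over $[0,\infty)$. It is uniformly continuous because $P'$ is bounded, so it tends to zero. Hence $\mathcal R$ vanishes on the set $\omega$ of accumulation points of the solution.

Consider a point of $\omega$, and let $A=\{x:b_x>0\}$ and $k=|A|$. As $\sigma=1$, the matrix $q$ is symmetric and $k\ge2$. For distinct $x,y\in A$ we have
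\[
(1-b_x)\sqrt{p_{xy}p_{yx}}=\sqrt{b_xb_y}=(1-b_y)\sqrt{p_{xy}p_{yx}}.
\]
Thus $b=1/k$ on $A$, and $p_{xy}=p_{yx}=1/(k-1)$ for distinct $x,y\in A$. In particular, the continuous map $b$ takes only finitely many values on the connected set $\omega$. So $A$ is the same for all points of $\omega$, and
\[
p_{xy}(t)\to\frac1{k-1},\qquad r_x(t)\to\frac1{k-1}\qquad\text{for distinct $x,y\in A$}.
\]

It remains to show that $A=V$. Otherwise, choose $v\notin A$ and let $f=\prod_{x\in A}p_{xv}$. Using \eqref{eq:Kn} and pairing the terms $(x,z)$ and $(z,x)$, we find
\[
\frac{f'}f\ge3\sum_{x\in A}r_x-k-2+\sum_{\substack{x,z\in A\\x\ne z}}\frac{p_{xz}p_{zv}}{p_{xv}}
\ge3\sum_{x\in A}r_x-k-2+\sum_{\substack{x,z\in A\\x\ne z}}\sqrt{p_{xz}p_{zx}}.
\]
The right hand side tends to $\frac{3k}{k-1}-2>0$, which contradicts \eqref{eq:growth}.
\end{proof}

\begin{rmk}
The restriction $n\le4$ enters only through \eqref{eq:m}, which is false for $m\ge3$.
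\end{rmk}

\section{A graph on which almost every solution diverges}\label{sec:ae}

In this final section we prove Theorem \ref{thm:ae}. We construct a graph on which non-degenerate solutions have at most fifteen possible limits, and we show that each of them is linearly unstable.

\subsection{The graph and its possible flow limits}

The mixed graph $H$ consists of
\begin{itemize}
\item a two-sided edge $\{h,\tilde h\}$,
\item two disjoint triangles $\{u_j,\tilde u_j,w_j\}$, $j\in\mathbb Z/2\mathbb Z$, with two-sided edges,
\item four vertices $x_i$, $i\in\mathbb Z/4\mathbb Z$, with one-sided edges from $x_i$ to $x_{i+1},h,\tilde h,u_i,\tilde u_i$. Here the index of $u_i$ and $\tilde u_i$ is read modulo $2$.
\end{itemize}
It has $12$ vertices and is weakly connected, that is, connected when directions are ignored. Its weighting schemes without laziness form a polytope of dimension $22$. Theorem \ref{thm:ae} refers to the Lebesgue measure on the affine span $\mathcal A$ of this polytope.

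Consider a non-degenerate solution without laziness. We have $p_{h\tilde h}=p_{\tilde hh}=1$. No edge leaves either triangle, so each of them carries the curvature flow of $K_3$. By Theorem \ref{thm:complete}, all transition probabilities within the triangles tend to $\frac12$. We put
\[
a_i=p_{x_ix_{i+1}},\qquad s_i=p_{x_ih}+p_{x_i\tilde h},\qquad c_i=p_{x_iu_i}+p_{x_i\tilde u_i},\qquad\Lambda_i=\Lambda_{x_i},
\]
so that $a_i+s_i+c_i=1$. Since $S_1(x_i)\cap S_1(x_{i+1})=\{h,\tilde h\}$, equation \eqref{eq:flow} gives
\begin{equation}\label{eq:Hfull}
\begin{aligned}
p_{x_ih}'&=p_{x_ih}(\Lambda_i-2)+p_{x_i\tilde h}+a_ip_{x_{i+1}h},\\
p_{x_iu_i}'&=p_{x_iu_i}(\Lambda_i-2p_{u_i\tilde u_i})+p_{x_i\tilde u_i}p_{\tilde u_iu_i},
\end{aligned}
\end{equation}
and the corresponding equations for $\tilde h$ and $\tilde u_i$. Adding these in pairs, and including the equation for $a_i$, we obtain
\begin{equation}\label{eq:H}
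a_i'=a_i(\Lambda_i-2s_{i+1}),\qquad s_i'=s_i(\Lambda_i-1)+a_is_{i+1},\qquad c_i'=c_i(\Lambda_i-\beta_i).
\end{equation}
Here $\beta_i(t)$ is a convex combination of $p_{u_i\tilde u_i}$ and $p_{\tilde u_iu_i}$, so $\beta_i(t)\to\frac12$, and
\[
\Lambda_i=a_is_{i+1}+s_i+\beta_ic_i.
\]

\begin{lemma}\label{lem:limits}
Let $P^\infty$ be the limit of a non-degenerate solution without laziness on $H$, and let $J$ be the set of indices with $c_i>0$ at $P^\infty$. Then $J\ne\emptyset$, and at $P^\infty$ we have $a_i,s_i>0$ and
\begin{equation}\label{eq:limits}
a_is_{i+1}=s_i(1-2s_{i+1}),\qquad
\frac1{s_{i+1}}=\begin{cases}4&\text{if $i\in J$,}\\ 1+1/s_i&\text{if $i\notin J$,}\end{cases}
\end{equation}
for all $i$. Moreover, $J$ determines $P^\infty$.
\end{lemma}

\begin{proof}
By \eqref{eq:growth} and \eqref{eq:H}, the equilibrium $P^\infty$ satisfies
\begin{equation}\label{eq:sat}
\Lambda_i\le2s_{i+1},\qquad\Lambda_i\le\frac12,\qquad s_i(1-\Lambda_i)=a_is_{i+1}.
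\end{equation}
The first inequality is an equality if $a_i>0$, and the second is an equality if $c_i>0$.

Suppose that one of the $s_i$ vanishes at $P^\infty$. By \eqref{eq:sat}, all of them vanish, and then $\Lambda_i=c_i=0$ and $a_i=1$ for all $i$. By \eqref{eq:H}, the functions $c_i(t)$ decay exponentially. Consider $F(t)=\sum_i\log(s_i/a_i)$, which tends to $-\infty$. We use $\tau-1\ge\log\tau$, and $\log a\ge-2(1-a)$ for $\frac12\le a\le1$. For large $t$, these give
\[
F'=\sum_i\Big(\frac{a_is_{i+1}}{s_i}-1+2s_{i+1}\Big)\ge\sum_i(\log a_i+2s_i)\ge-2\sum_ic_i.
\]
So $F$ is bounded below, which is a contradiction.

Thus all $s_i$ are positive at $P^\infty$. By \eqref{eq:sat}, all $a_i$ are positive, and so $\Lambda_i=2s_{i+1}$. This proves the first identity in \eqref{eq:limits}. For $i\in J$, we have $2s_{i+1}=\Lambda_i=\frac12$. For $i\notin J$, we insert $a_i=1-s_i$ into the first identity and get $1/s_{i+1}=1+1/s_i$. The latter cannot hold for all $i\in\mathbb Z/4\mathbb Z$, so $J\ne\emptyset$.

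By \eqref{eq:limits}, $J$ determines all $s_i$, $a_i$ and $c_i$. Let $d_i=p_{x_ih}-p_{x_i\tilde h}$ and $e_i=p_{x_iu_i}-p_{x_i\tilde u_i}$. At $P^\infty$, equations \eqref{eq:Hfull} yield
\[
(3-\Lambda_i)d_i=a_id_{i+1},\qquad\Big(\frac32-\Lambda_i\Big)e_i=0.
\]
Since $\Lambda_i\le\frac12$ and $a_i\le1$, all $d_i$ and $e_i$ vanish. Hence $J$ determines $P^\infty$.
\end{proof}

\subsection{Instability of the possible limits}

\begin{prop}\label{prop:unstable}
For every $P^\infty$ as in Lemma \ref{lem:limits}, the linearisation of the curvature flow on $\mathcal A$ at $P^\infty$ has an eigenvalue with positive real part.
\end{prop}

\begin{proof}
Consider the affine subspace of $\mathcal A$ on which both triangles carry the simple random walk, $d_i=e_i=0$ for all $i$, and $c_i=0$ for $i\notin J$. It contains $P^\infty$ and is invariant by \eqref{eq:Hfull}, so it suffices to find the eigenvalue there. Near $P^\infty$, this subspace has the coordinates $\xi_i=\log(s_i/a_i)$ for all $i$, and $\zeta_i=\log(c_i/a_i)$ for $i\in J$. By \eqref{eq:H},
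\[
\xi_i'=s_{i+1}(2+e^{-\xi_i})-1,\qquad\zeta_i'=2s_{i+1}-\frac12.
\]

From now on, $a_i,s_i,c_i$ denote the values at $P^\infty$. Note that $s_i\le\frac14$, by \eqref{eq:limits}. Let $X_i$ and $Z_i$ be the variations of $\xi_i$ and $\zeta_i$. The variation of $\log s_i$ is $Y_i=(1-s_i)X_i-c_iZ_i$, where the last term is absent for $i\notin J$. By \eqref{eq:limits}, the linearised equations are
\[
X_i'=Y_{i+1}-(1-2s_{i+1})X_i,\qquad Z_i'=\frac12Y_{i+1}.
\]
For $\operatorname{Re}\lambda>0$, let
\[
R_i(\lambda)=\frac{1-s_i}{\lambda+1-2s_{i+1}}-\frac{c_i}{2\lambda}.
\]
If $\prod_iR_i(\lambda)=1$, there is a non-zero vector $(Y_i)$ with $Y_i=R_i(\lambda)Y_{i+1}$ for all $i$. Then
\[
X_i=\frac{Y_{i+1}}{\lambda+1-2s_{i+1}},\qquad Z_i=\frac{Y_{i+1}}{2\lambda}
\]
defines an eigenvector with eigenvalue $\lambda$. We clear denominators, using $s_{i+1}=\frac14$ for $i\in J$. It remains to show that
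\[
\chi(\lambda)=\lambda^{|J|}\prod_i(\lambda+1-2s_i)-\prod_{i\notin J}(1-s_i)\prod_{i\in J}\Big(\Big(1-s_i-\frac{c_i}2\Big)\lambda-\frac{c_i}4\Big)
\]
has a root with positive real part. A monic real polynomial without such a root is a product of linear and quadratic factors with non-negative coefficients. So it is enough to find a negative coefficient of $\chi$.

If $|J|\ge2$, the constant and the linear coefficient of $\chi$ both come from the second term. Since $c_i>0$ and $1-s_i-c_i/2>0$ for $i\in J$, they are non-zero and have opposite signs.

If $|J|=1$, we may assume that $J=\{0\}$. Then \eqref{eq:limits} gives $(s_1,s_2,s_3,s_0)=(\frac14,\frac15,\frac16,\frac17)$, $a_0=\frac27$ and $c_0=\frac47$. The linear coefficient of $\chi$ is
\[
\frac12\cdot\frac35\cdot\frac23\cdot\frac57-\frac34\cdot\frac45\cdot\frac56\cdot\frac47=-\frac17. \qedhere
\]
\end{proof}

We need the following consequence of the Centre-Stable Manifold Theorem (see \cite[Theorem III.7]{Shub}, applied to the time-one map). Suppose that the linearisation of a smooth vector field at an equilibrium has an eigenvalue with positive real part. Then there are a neighbourhood $\mathcal U$ of the equilibrium and a $C^1$ submanifold $\mathcal W$ of positive codimension such that every point whose forward orbit stays in $\mathcal U$ belongs to $\mathcal W$.

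\begin{proof}[Proof of Theorem \ref{thm:ae}]
The degenerate weighting schemes form a null set in $\mathcal A$. By Lemma \ref{lem:limits}, non-degenerate solutions have at most $15$ possible limits. Let $P^\infty$ be one of them. By Proposition \ref{prop:unstable}, we can choose $\mathcal U$ and $\mathcal W$ for $P^\infty$ as above. If $P(t)\to P^\infty$, then $P(k)\in\mathcal W$ for some $k\in\mathbb N$. The map $P_0\mapsto P(k)$ is a diffeomorphism between open subsets of $\mathcal A$, so the preimage of $\mathcal W$ is a null set. The initial conditions of convergent solutions therefore lie in a countable union of null sets.
\end{proof}

\end{document}
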